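\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm, enumerate}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{property}{Property}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\up}[1]{\lceil #1 \rceil_n}

\title[C{\`a}dl{\`a}g Rough Integrals as Limits of Riemann Sums]{C{\`a}dl{\`a}g Rough Integrals as Limits of Riemann Sums:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
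  Allan, Liu and Pr{\"o}mel showed that, for a c{\`a}dl{\`a}g path with Property (RIE), rough integrals of controlled paths are uniform limits of left-point Riemann sums. We give a short and self-contained proof. The compensating term in the definition of the rough integral is itself a Riemann sum, against a path which tends uniformly to zero, and Young's point removal argument shows that this sum vanishes in the limit. The same argument constructs the rough integral. No stability estimate from rough path theory is used, and three hypotheses of the original theorem, including the condition on the jump times of the integrand, turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The gain from holding a portfolio $F$ in assets with prices $S$, rebalanced at finitely many dates, is a left-point Riemann sum of $F$ against $S$. A model-free theory of continuous-time trading therefore needs conditions on a single price path under which such sums converge. F{\"o}llmer \cite{Follmer1981} showed that, for integrands of gradient type, it suffices that the path have a quadratic variation along the chosen sequence of partitions.

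Far more general integrands are covered by the rough path theory of Lyons \cite{Lyons1998} and Gubinelli \cite{Gubinelli2004}, which was extended to paths with jumps by Friz and Shekhar \cite{Friz2017} and Friz and Zhang \cite{Friz2018}. The rough integral, however, is a limit of Riemann sums with an added second order term. To read it as a trading gain one has to show that this compensator may be discarded. Perkowski and Pr{\"o}mel \cite[Theorem~4.19]{Perkowski2016} did so for continuous paths, under a condition called Property (RIE). The c{\`a}dl{\`a}g case is the main theorem of Allan, Liu and Pr{\"o}mel \cite[Theorem~2.14]{Allan2024}, who also verified the property for semimartingales and for typical price paths. Related statements can be found in Allan, Cuchiero, Liu and Pr{\"o}mel \cite[Theorem~2.12]{Allan2023}, Das, Kwossek and Pr{\"o}mel \cite[Theorem~2.12]{Das2025} and Ceylan, Kwossek and Pr{\"o}mel \cite[Theorem~D.3]{Ceylan2026}.

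The proofs known to us approximate the underlying rough path and appeal to the continuity of rough integration. In \cite{Allan2024} the $n$th Riemann sum is written as the rough integral of a step function, relative to an auxiliary rough path with two distinct first level components. One must then bound the variation of the auxiliary rough paths and of the remainders of the step functions, prove that the step functions converge uniformly (using a result of Fra\v{n}kov\'a \cite{Frankova2019} on equiregulated families), interpolate to larger variation exponents, and apply a local Lipschitz estimate for the rough integral.

Here we keep the rough path and the integrand fixed, and estimate the compensator directly. Let $I^n$ be the Riemann sums of $S$ against itself along the partition $\cP^n$, let $I$ be their limit, and let $A_{s,t} = I_{s,t} - S_s \otimes S_{s,t}$ be the second level of the rough path. On an interval $[u,v]$ of $\cP^n$, the value $A_{u,v}$ is simply an increment of the path $I - I^n$. For controlled paths $(F,F')$ and $(G,G')$ the compensator is thus
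\begin{equation*}
  \sum_{[u,v] \in \cP^n} F'_u G'_u A_{u,v} = \sum_{[u,v] \in \cP^n} F'_u G'_u \, (I - I^n)_{u,v}.
\end{equation*}
Property (RIE) gives that $I - I^n$ tends uniformly to zero and has uniformly bounded $\frac{p}{2}$-variation on the points of $\cP^n$. Since $F'G'$ has finite $q$-variation with $\frac{2}{p} + \frac{1}{q} > 1$, the right-hand side is a sum of Young type, and it tends to zero. None of the steps listed above is needed. Moreover, the partitions need not be nested, the step approximations of $S$ need not converge uniformly, and the integrand may jump at arbitrary times.

The tools are classical. Our one estimate, Lemma~\ref{lem: Young}, is the point removal argument of Young \cite{Young1936}, which also underlies the sewing lemma of \cite{Gubinelli2004,Feyel2006}. The idea of controlling a first order scheme through partial sums of the second level goes back to Davie \cite[Theorem~7.1]{Davie2008}, whose condition is related to Property (RIE) in \cite[Appendix~B]{Perkowski2016}. Closest in method are Liu and Tindel \cite{Liu2020} and Liu, Selk and Tindel \cite{Liu2023}, who compare the trapezoid rule with compensated sums for Gaussian processes, and estimate the resulting weighted sums by discrete rough path techniques. What we add is the observation that Property (RIE) supplies exactly the input for a deterministic comparison of this kind, also in the presence of jumps. Everything we use is proved below, including the existence of the rough path lift and of the rough integral.

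\medskip

\noindent \textbf{Organization of the paper:} In Section~\ref{sec:integration} we recall Property (RIE), prove Young's estimate, and construct the objects which appear in the theorem. The theorem is stated and proved in Section~\ref{sec:Riemann}.

\section{C{\`a}dl{\`a}g rough integration via Young's estimate}\label{sec:integration}

After fixing notation, we lift a path with Property (RIE) to a rough path in Section~\ref{subsec:lift}, and construct the rough integral in Section~\ref{subsec:integral}. Both results are known; see \cite[Lemma~2.12 and Proposition~2.4]{Allan2024} and \cite{Friz2018}. The proofs are included to make the argument complete.

\subsection{Basic notation}

We fix $T > 0$, $d \in \N$, and exponents $p \in (2,3)$, $q \geq p$ and $r$ such that
\begin{equation}\label{eq:exponents}
  \frac{1}{r} = \frac{1}{p} + \frac{1}{q} \qquad \text{and} \qquad \theta := \frac{2}{p} + \frac{1}{q} = \frac{1}{p} + \frac{1}{r} > 1.
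\end{equation}
Vectors and matrices carry the Euclidean norm, $x \otimes y$ is the matrix $(x^i y^j)_{i,j}$, and $\|\cdot\|_\infty$ is the supremum norm. For a path $X$ we put $X_{s,t} := X_t - X_s$.

A partition $\cP$ of an interval is a finite subset containing both endpoints. We write $[u,v] \in \cP$ when $u < v$ are consecutive points of $\cP$, and $|\cP|$ for the mesh size. For a subinterval $[s,t]$ we put $\cP([s,t]) := (\cP \cup \{s,t\}) \cap [s,t]$. Given a function $\Xi$ on $\Delta := \{(s,t) : 0 \leq s \leq t \leq T\}$, we set
\begin{equation*}
  \Xi(\cP) := \sum_{[u,v] \in \cP} \Xi_{u,v} \qquad \text{and} \qquad \delta \Xi_{s,u,t} := \Xi_{s,u} + \Xi_{u,t} - \Xi_{s,t}.
\end{equation*}

A \emph{control function} is a map $w \colon \Delta \to [0,\infty)$ with $w(s,u) + w(u,t) \leq w(s,t)$ whenever $s \leq u \leq t$. No continuity is assumed. Sums and positive multiples of control functions are control functions. For $a \geq 1$, the $a$-variation of $\Xi$ is given by
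\begin{equation*}
  \|\Xi\|_{a,[s,t]}^a := \sup_{\cP} \sum_{[u,v] \in \cP} |\Xi_{u,v}|^a,
\end{equation*}
where $\cP$ ranges over the partitions of $[s,t]$, and the $a$-variation of a path is that of its increments. If it is finite on $[0,T]$, then $(s,t) \mapsto \|\Xi\|_{a,[s,t]}^a$ is a control function which dominates $|\Xi_{s,t}|^a$ for $s < t$.

\subsection{Property (RIE) and the rough path lift}\label{subsec:lift}

Let $S \colon [0,T] \to \R^d$ be c{\`a}dl{\`a}g, and let $\cP^n = \{0 = t^n_0 < \cdots < t^n_{N_n} = T\}$, $n \in \N$, be partitions with $|\cP^n| \to 0$. Define
\begin{equation*}
  I^n_t := \sum_{k=0}^{N_n - 1} S_{t^n_k} \otimes S_{t^n_k \wedge t, t^n_{k+1} \wedge t}, \qquad t \in [0,T],
\end{equation*}
and $A^n_{s,t} := I^n_{s,t} - S_s \otimes S_{s,t}$ for points $s \leq t$ of $\cP^n$.

\begin{property}[\textbf{RIE}]
  The following conditions hold.
  \begin{enumerate}[(i)]
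    \item The paths $I^n$ converge uniformly to a path $I$.
    \item There is a control function $w$ such that $|S_{s,t}|^p \leq w(s,t)$ for all $(s,t) \in \Delta$, and $|A^n_{s,t}|^{p/2} \leq w(s,t)$ for all $n \in \N$ and all $s \leq t$ in $\cP^n$.
    \item The partitions are nested, and the step functions $t \mapsto S_{\max (\cP^n \cap [0,t])}$ converge uniformly to $S$.
  \end{enumerate}
\end{property}

Up to replacing $w$ by $2w$, this is the definition in \cite{Allan2024}. Nestedness was already omitted from the version of the property used in \cite{Allan2023b}. We will not use any part of (iii): \emph{from now on we assume only \textup{(i)} and \textup{(ii)}.}

\begin{lemma}\label{lem: lift}
  The path $I$ is c{\`a}dl{\`a}g, and $A_{s,t} := I_{s,t} - S_s \otimes S_{s,t}$ has finite $\frac{p}{2}$-variation and satisfies Chen's relation
  \begin{equation}\label{eq:Chen}
    A_{s,t} = A_{s,u} + A_{u,t} + S_{s,u} \otimes S_{u,t}, \qquad s \leq u \leq t.
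  \end{equation}
  That is, $S$ and $A$ form a c{\`a}dl{\`a}g $p$-rough path, denoted by $(S,S,A)$ in \cite{Allan2024}.
\end{lemma}

\begin{proof}
  The path $I$ is a uniform limit of c{\`a}dl{\`a}g paths, and \eqref{eq:Chen} is immediate from the definition of $A$. Let $\up{t} := \min (\cP^n \cap [t,T])$, which tends to $t$ from the right. By (i) and the right-continuity of $S$ and $I$, we have $A^n_{\up{u},\up{v}} \to A_{u,v}$ for all $u \leq v$. Hence, for every partition $\cP$ of $[0,T]$, condition (ii) and superadditivity give
  \begin{equation*}
    \sum_{[u,v] \in \cP} |A_{u,v}|^{p/2} = \lim_{n \to \infty} \sum_{[u,v] \in \cP} |A^n_{\up{u},\up{v}}|^{p/2} \leq w(0,T). \qedhere
  \end{equation*}
\end{proof}

\subsection{Young's estimate and the rough integral}\label{subsec:integral}

We use Young's argument \cite{Young1936} in a form which also takes a uniform bound on $\delta \Xi$ into account.

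\begin{lemma}\label{lem: Young}
  Let $\cP$ be a partition of $[s,t]$, let $\omega$ be a control function, and let $\eta \geq 0$. Suppose that $\Xi \colon \Delta \to \R$ satisfies $|\delta \Xi_{a,b,c}| \leq \min\{\eta, \omega(a,c)^\theta\}$ for all $a < b < c$ in $\cP$. Then
  \begin{equation*}
    |\Xi(\cP) - \Xi_{s,t}| \leq c_\theta \, \eta^{1 - 1/\theta} \, \omega(s,t), \qquad \text{where} \quad c_\theta := \frac{2\theta}{\theta - 1}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\cP = \{u_0 < \cdots < u_{k+1}\}$ have $k \geq 1$ interior points. Summing separately over even and odd $i$ gives $\sum_{i=1}^k \omega(u_{i-1},u_{i+1}) \leq 2\omega(s,t)$, so $\omega(u_{i-1},u_{i+1}) \leq 2\omega(s,t)/k$ for some $i$. Removing this point $u_i$ from $\cP$ changes $\Xi(\cP)$ by $-\delta \Xi_{u_{i-1},u_i,u_{i+1}}$. Repeating until no interior point is left, we obtain
  \begin{equation*}
    |\Xi(\cP) - \Xi_{s,t}| \leq \sum_{j=1}^\infty \min\Big\{\eta, \Big(\frac{2\omega(s,t)}{j}\Big)^\theta\Big\} \leq \int_0^\infty \min\Big\{\eta, \Big(\frac{2\omega(s,t)}{x}\Big)^\theta\Big\} \dd x,
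  \end{equation*}
  and the integral equals $c_\theta \, \eta^{1 - 1/\theta} \, \omega(s,t)$.
\end{proof}

\begin{definition}
  A pair of c{\`a}dl{\`a}g paths $F \colon [0,T] \to \R$ and $F' \colon [0,T] \to \R^d$ is a \emph{controlled path} (with respect to $S$) if $F$ has finite $p$-variation, $F'$ has finite $q$-variation, and $R^F_{s,t} := F_{s,t} - F'_s \cdot S_{s,t}$ has finite $r$-variation.
\end{definition}

In \cite{Allan2024} controlled paths are vector valued, and are multiplied by the inner product or by any other bilinear map. Each of the sums considered below is then, entry by entry, a fixed linear combination of the same sums for pairs of components. Thus nothing is lost by treating real-valued paths.

We now fix two controlled paths $(F,F')$ and $(G,G')$. The path $H := F' \otimes G'$ is c{\`a}dl{\`a}g and of finite $q$-variation, since both factors are, and it acts on a matrix $M$ by $H_s M := \sum_{i,j} H^{ij}_s M^{ij}$. The summand of the compensated Riemann sums is
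\begin{equation}\label{eq:germ}
  \Xi_{s,t} := F_s G_{s,t} + H_s A_{s,t}.
\end{equation}
By Lemma~\ref{lem: lift}, adding finitely many control functions to $w$ yields a control function $W$ such that
\begin{equation}\label{eq:W}
  w(s,t), \ |A_{s,t}|^{p/2}, \ |F_{s,t}|^p, \ |H_{s,t}|^q, \ |R^F_{s,t}|^r, \ |R^G_{s,t}|^r \ \leq \ W(s,t), \qquad (s,t) \in \Delta.
\end{equation}

\begin{proposition}\label{prop: rough integral}
  Let $\Xi$ be given by \eqref{eq:germ}. For every $t \in [0,T]$, the \emph{rough integral}
  \begin{equation*}
    \int_0^t F_u \dd G_u := \lim_{|\cP| \to 0} \Xi(\cP)
  \end{equation*}
  exists, where $\cP$ ranges over the partitions of $[0,t]$. Moreover, there is a nondecreasing function $\rho$, independent of $t$, such that $\rho(h) \to 0$ as $h \to 0$ and $|\int_0^t F_u \dd G_u - \Xi(\cP)| \leq \rho(|\cP|)$.
\end{proposition}

\begin{proof}
  For $s \leq u \leq t$, Chen's relation \eqref{eq:Chen} and the definition of the remainders give
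  \begin{align}
    \delta \Xi_{s,u,t} &= F_{s,u} G_{u,t} - (F'_s \cdot S_{s,u}) (G'_s \cdot S_{u,t}) + H_{s,u} A_{u,t} \label{eq:delta 1}\\
    &= F_{s,u} (R^G_{s,t} - R^G_{s,u}) + R^F_{s,u} (G'_s \cdot S_{u,t}) + H_{s,u} A_{u,t}. \label{eq:delta 2}
  \end{align}
  By \eqref{eq:delta 2}, \eqref{eq:W} and \eqref{eq:exponents}, we have $|\delta \Xi_{s,u,t}| \leq (K W(s,t))^\theta$ with $K := 3 + \|G'\|_\infty$.

  Next we claim that $\eta(h) := \sup\{|\delta \Xi_{s,u,t}| : t - s \leq h\}$ tends to zero as $h \to 0$. By \eqref{eq:delta 1} and the definition of $A$, there is a constant $C$ such that $|\delta \Xi_{s,u,t}| \leq C |X_{s,u}| |X_{u,t}|$, where $X := (S,F,G,H,I)$ is c{\`a}dl{\`a}g, and hence bounded. If the claim failed, then by compactness there would be times $s_k \leq u_k \leq t_k$ with a common limit $\tau$, along which this product stays bounded away from zero. But $X_{s_k,u_k} \to 0$ along any subsequence with $u_k < \tau$, and $X_{u_k,t_k} \to 0$ along any subsequence with $u_k \geq \tau$. This is a contradiction.

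  Now let $\cP \subseteq \cQ$ be partitions of $[0,t]$. Applying Lemma~\ref{lem: Young} to $\cQ([u,v])$ for each $[u,v] \in \cP$, and summing, we get
  \begin{equation}\label{eq:refinement}
    |\Xi(\cQ) - \Xi(\cP)| \leq c_\theta \, \eta(|\cP|)^{1 - 1/\theta} K W(0,T) =: \rho(|\cP|).
  \end{equation}
  Any two partitions have a common refinement, so the sums $\Xi(\cP)$ are Cauchy as $|\cP| \to 0$. Letting $|\cQ| \to 0$ in \eqref{eq:refinement} gives the stated bound.
\end{proof}

\section{The rough integral as a limit of left-point sums}\label{sec:Riemann}

A second application of Lemma~\ref{lem: Young} removes the compensator. The following statement contains \cite[Theorem~2.14]{Allan2024}, where it is assumed in addition that condition (iii) holds and that all jump times of $F$ belong to $\cup_{n \in \N} \cP^n$.

\begin{theorem}\label{thm: main}
  Let $p \in (2,3)$, $q \geq p$ and $r$ satisfy \eqref{eq:exponents}. Suppose that the c{\`a}dl{\`a}g path $S$ satisfies conditions \textup{(i)} and \textup{(ii)} of Property \textup{(RIE)} along partitions $(\cP^n)_{n \in \N}$ with $|\cP^n| \to 0$, and let $(F,F')$ and $(G,G')$ be controlled paths with respect to $S$. Then
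  \begin{equation*}
    \int_0^t F_u \dd G_u = \lim_{n \to \infty} \sum_{k=0}^{N_n - 1} F_{t^n_k} G_{t^n_k \wedge t, t^n_{k+1} \wedge t},
  \end{equation*}
  uniformly in $t \in [0,T]$.
\end{theorem}

\begin{proof}
  Put $E^n := I - I^n$ and $\Gamma^n_{s,t} := H_s E^n_{s,t}$. By (i), we have $\epsilon_n := 4 \|H\|_\infty \|E^n\|_\infty \to 0$.

  Fix $t \in [0,T]$. If $[u,v] \in \cP^n([0,t])$, then $I^n_{u,v} = S_u \otimes S_{u,v}$, and therefore $A_{u,v} = E^n_{u,v}$. Consequently,
  \begin{equation}\label{eq:key identity}
    \Xi(\cP^n([0,t])) = \sum_{k=0}^{N_n - 1} F_{t^n_k} G_{t^n_k \wedge t, t^n_{k+1} \wedge t} + \Gamma^n(\cP^n([0,t])).
  \end{equation}
  By Proposition~\ref{prop: rough integral}, the left-hand side is within $\rho(|\cP^n|)$ of the rough integral. It remains to show that the last term tends to zero uniformly in $t$.

  For $a < b < c$ in $\cP^n$, we have
  \begin{equation*}
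    \delta \Gamma^n_{a,b,c} = H_{a,b} E^n_{b,c} = H_{a,b} (A_{b,c} - A^n_{b,c}).
  \end{equation*}
  The middle expression is at most $\epsilon_n$ in absolute value. By (ii) and \eqref{eq:W}, the last one is at most $2 W(a,c)^{1/q + 2/p} \leq (2W(a,c))^\theta$. We may thus apply Lemma~\ref{lem: Young} to the partition $\cP^n \cap [0,\tau]$, where $\tau := \max (\cP^n \cap [0,t])$. Since $|\Gamma^n| \leq \epsilon_n/2$ everywhere, this gives
  \begin{equation}\label{eq:compensator}
    |\Gamma^n(\cP^n([0,t]))| \leq |\Gamma^n(\cP^n \cap [0,\tau]) - \Gamma^n_{0,\tau}| + |\Gamma^n_{0,\tau}| + |\Gamma^n_{\tau,t}| \leq 2 c_\theta \, \epsilon_n^{1 - 1/\theta} \, W(0,T) + \epsilon_n.
  \end{equation}
  The right-hand side does not depend on $t$, and tends to zero.
\end{proof}

\begin{remark}
  The proof is quantitative. By \eqref{eq:key identity} and \eqref{eq:compensator}, the uniform distance between the $n$th Riemann sum and the rough integral is at most $\rho(|\cP^n|) + C \|I - I^n\|_\infty^{1 - 1/\theta}$, with $C$ independent of $n$. In the standard case $q = p$, the exponent is $1 - p/3$.
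\end{remark}

\begin{remark}
  If $\gamma$ is c{\`a}dl{\`a}g and of finite $r$-variation, then $(F + \gamma, F')$ is again a controlled path. As Theorem~\ref{thm: main} places no restriction on jump times, it also contains \cite[Corollary~2.15]{Allan2024}, and shows that the convergence there is uniform.

  Conditions \textup{(i)} and \textup{(ii)} do not imply \textup{(iii)}, even for nested partitions. For example, let $S = \1_{[\sigma,T]}$, where $\sigma \in (0,T)$ belongs to none of the partitions. Then $I^n = 0$ and $A^n = 0$, so \textup{(i)} and \textup{(ii)} hold with $w(s,t) = S_{s,t}$, while the step functions in \textup{(iii)} do not converge to $S$ at time $\sigma$.
\end{remark}

\end{document}
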